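\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\dep}{\operatorname{dp}}

\begin{document}

\title[The number of components in Kronecker products]{On the number of components in Kronecker products of characters of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 20C30; Secondary 05E10}
\keywords{Kronecker coefficients, Kronecker products, class sums}

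\begin{abstract}
We determine the number of components of every Kronecker product of two irreducible characters of $S_n$ up to a bounded power, by a formula read off from the two diagrams. It follows that every such product can be decomposed in time polynomial in $n$ and in the number of its components.
\end{abstract}

\maketitle

\section{Introduction}

No general combinatorial rule is known for decomposing the Kronecker product $[\mu]\cdot[\nu]$ of two irreducible characters of $S_n$. Even deciding whether a given character occurs in it is NP-hard \cite{IMW}. A more basic question is how many different characters occur, that is, how large the number $c=c([\mu]\cdot[\nu])$ of homogeneous components is.

The answer is known at the two ends of the range. Bessenrodt and Kleshchev \cite{BK} classified the products with $c\le2$. Bessenrodt and van Willigenburg \cite{BvW} settled $c=3$ and $c=4$ by studying components of (almost) maximal width and length. Related results concern multiplicity-free products \cite{BB} and reduced Kronecker products \cite{G}. At the other end, the square of a staircase character contains every irreducible character \cite{OAI}, and a product of two characters of nearly maximal degree contains all characters of nearly maximal degree \cite{Sl}. Growth of products has also been studied in terms of character degrees \cite{LST,Se}. We know of no estimate for $c$ that covers the range between these ends.

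In this article we determine $\log c$ up to an absolute constant factor, for all products. The {\em depth} of a partition $\al$ of $n$ is $\dep(\al)=n-\max(\al_1,\al_1')$. If one factor has depth $0$, the product is irreducible. Since conjugating a factor does not change $c$, we may assume that
\[
(*)\qquad\qquad 1\le k=\dep(\nu)\le\dep(\mu),\qquad \nu_1=n-k .
\]
Let $t_\al(r)$ be the number of nodes of $\al$ outside its first $r$ rows and first $r$ columns. For $h\ge 2$ put
\[
T(h)=\min\{t_\mu(r)+t_\nu(s)\mid r,s\ge1,\ 2rs\le h\},\qquad U(h)=\min(k,T(h)),
\]
and put $U(1)=k$. We need two numbers. The first is the finite product
\[
P=\prod_{h\ge1}\Bigl(1+\Bigl\lfloor \frac{U(h)}{h^2}\Bigr\rfloor\Bigr).
\]
The second is the number $N_k(\mu)$ of partitions obtained from $\mu$ by removing at most $k$ nodes.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $\mu,\nu\vdash n$ satisfying $(*)$.
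\begin{enumerate}[(i)]
\item We have
\[
\bigl(N_k(\mu)\,P\bigr)^{1/C}\le c([\mu]\cdot[\nu])\le\bigl(N_k(\mu)\,P\bigr)^{C}.
\]
\item Let $\cA$ be the set of $\la\vdash n$ with $|\la\cap\mu|\ge\nu_1$ and $t_\la(2rs)\le t_\mu(r)+t_\nu(s)$ for all $r,s\ge1$. Then $\cA$ contains the labels of all constituents of $[\mu]\cdot[\nu]$, and $c([\mu]\cdot[\nu])\ge|\cA|^{1/C}$.
\end{enumerate}
\end{theorem}

The two conditions defining $\cA$ come from the classical results of Dvir and Clausen--Meier and of Berele--Regev. Thus, up to a bounded power, every Kronecker product has as many components as these results allow. We record three special cases.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item A family of products satisfying $(*)$ has boundedly many components if and only if both $k$ and the number of distinct parts of $\mu$ are bounded.
\item Let $\mu,\nu$ be rectangles with $a$ and $b$ rows, where $2\le a,b\le\sqrt n$, and let $m=\min(ab,\sqrt n)$. Then $\log c$ lies between two absolute positive multiples of $m\log(2n/m^2)$.
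\item Let $w=\max(\mu_1,\mu_1')$ and $\tilde w=\max(\nu_1,\nu_1')$. If $w,\tilde w\le n/2$ and $w\tilde w\le n^{3/2}$, then $c$ is at least a fixed positive power of the number of all partitions of $n$.
\end{enumerate}
\end{cor}

Theorem~\ref{main} also bears on the problem of computing the decomposition. Polynomial time algorithms for single coefficients are known when the partitions have boundedly many rows \cite{CDW,PP}, or when one character has polynomially bounded degree \cite{Pa}. The following result needs no hypothesis on the shapes. Its running time is optimal up to a bounded power and a polynomial in $n$, since the answer has to be written down.

\begin{theorem}\label{algo}
There is a deterministic algorithm which, given $\mu,\nu\vdash n$, lists all constituents of $[\mu]\cdot[\nu]$ with their multiplicities, in time polynomial in $n$ and $c([\mu]\cdot[\nu])$.
\end{theorem}

The main difficulty is that $c$ is not monotone under inclusion of diagrams. We get around this by viewing $c$ as the rank of the action of the class sums on the tensor product. This shows that the components of products of suitably small subdiagrams contribute to $c$, although it does not identify the components to which they correspond. We have made no attempt to optimize $C$.

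In Section~\ref{prelim} we fix notation and recall known results. Section~\ref{classsums} develops the argument with class sums, and Section~\ref{shape} uses it to bound $c$ from below in terms of $P$. In Section~\ref{key} we count the partitions close to $\mu$ and compare them with constituents at maximal distance from $\mu$. The results stated above are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

We refer to \cite{JK,M} for background. Partitions are identified with their diagrams, and $\al\triangle\be$ is the symmetric difference of two diagrams. We write $\ell(\al)$ for the length of $\al$, $\al+\be$ for the sum of the rows, and $\al\cup\be=(\al'+\be')'$. The nodes $(i,j)\in\al$ with $i,j>r$ form a partition $\al^{(r)}$ of size $t_\al(r)$; it is empty if and only if the Durfee size of $\al$ is at most $r$. The module with character $[\al]$ is $S^\al$, the Schur function is $s_\al$, and $g(\la,\mu,\nu)=\langle[\la],[\mu]\cdot[\nu]\rangle$. We put $\hat\nu=(\nu_2,\nu_3,\ldots)$. The notations $A\ll B$ and $A=O(B)$ mean that $A$ is at most an absolute constant times $B$.

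\begin{theorem}[\cite{Dvir,CM}]\label{dvir}
Let $\la,\mu,\nu\vdash n$ and $\ga=\la\cap\mu$. If $g(\la,\mu,\nu)\ne0$, then $\nu_1\le|\ga|$. If $\nu_1=|\ga|$, then
\[
g(\la,\mu,\nu)=\langle[\la/\ga]\cdot[\mu/\ga],[\hat\nu]\rangle .
\]
\end{theorem}

\begin{theorem}\label{known}
\begin{enumerate}[(i)]
\item \cite{CHM} If $g(\al,\be,\la)$ and $g(\tilde\al,\tilde\be,\tilde\la)$ are nonzero, then so is $g(\al+\tilde\al,\be+\tilde\be,\la+\tilde\la)$, and hence, by conjugation, so is $g(\al\cup\tilde\al,\be\cup\tilde\be,\la+\tilde\la)$.
\item \cite{BR} If $t_\al(r)=t_\be(s)=0$ and $g(\al,\be,\la)\ne0$, then $t_\la(2rs)=0$.
\item \cite{BK} If $\mu$ and $\nu$ have positive depth, then $c([\mu]\cdot[\nu])\ge2$.
\end{enumerate}
\end{theorem}

We use three facts on Littlewood--Richardson coefficients.
\begin{enumerate}[(LR1)]
\item Both $s_{\al+\be}$ and $s_{\al\cup\be}$ occur in $s_\al s_\be$.
\item If $s_\ka$ occurs in $s_\al s_\be$, then $\ka_{a+b-1}\le\al_a+\be_b$ for all $a,b\geq1$.
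\item Let $d=(d_i)$ be a sequence of integers with $0\le d_i\le\mu_i$, and let $\ga$ and $\delta$ be the decreasing rearrangements of $\mu-d$ and $d$. Then $[\delta]$ occurs in $[\mu/\ga]$.
\end{enumerate}
The last is the Parthasarathy--Ranga Rao--Varadarajan property \cite{Ku} for the general linear group.

\begin{lemma}\label{necessary}
If $[\la]$ is a constituent of $[\mu]\cdot[\nu]$, then $\la\in\cA$.
\end{lemma}

\begin{proof}
The first condition is Theorem~\ref{dvir}. Put $t=t_\mu(r)$ and $\tilde t=t_\nu(s)$. Then $[\mu]$ occurs in a character induced from an irreducible character of $S_{n-t}$ of Durfee size at most $r$, and likewise for $\nu$. By Mackey's formula and Theorem~\ref{known}(ii), $[\la]$ occurs in a character induced from some $[\ka]$ with $|\ka|\ge n-t-\tilde t$ and $t_\ka(2rs)=0$. As $\ka\subseteq\la$, we get $t_\la(2rs)\le t+\tilde t$.
\end{proof}

\begin{lemma}\label{count}
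\begin{enumerate}[(i)]
\item A partition $(z_1,\ldots,z_q)$ with $z_q\geq1$ contains at least $\prod_i(z_i/i)$ partitions.
\item The number of partitions $\al$ with $\ell(\al)\le p$ and $i\al_i\le K$ for all $i$ is at most $\exp O(p\log(2+K/p^2))$.
\item Let $x_1,\ldots,x_m$ be integers, and let $a_j$ of them lie in the window $[jl,(j+1)l)$, where $l$ is a positive integer. The number of multisets $\{x_i+e_i\}$ with $e_i\in\mathbb Z$ and $\sum|e_i|\le K$ is at most
\[
\exp O\Bigl(K/l+\sum_{a_j>0}a_j\log(2+l/a_j)\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sort the $\prod z_i$ sequences with $1\le x_i\le z_i$. Each partition arises at most $q!$ times.

(ii) The parts with index in $(p/2^{t+1},p/2^t]$ are at most $2^{t+1}K/p$. A binomial coefficient bounds the number of choices for them by $\exp O(p2^{-t}(t+\log(2+K/p^2)))$. Multiply over $t\ge0$.

(iii) If $x_i$ moves by $u_i$ windows, then $\sum|u_i|\le K/l+m$. So the number in question is at most $e^{K/l+m}\prod_jZ_j$. Here $Z_j$ is the total weight of all multisets of $a_j$ integers, where an integer in window $j+u$ has weight $e^{-|u|}$ and weights are multiplied. For $0<t\le1/2$ we have
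\[
Z_j\le t^{-a_j}\prod_{u\in\mathbb Z}(1-te^{-|u|})^{-l}\le t^{-a_j}e^{5lt}.
\]
Take $t=(2+l/a_j)^{-1}$.
\end{proof}

From now on $(*)$ is assumed. A {\em scale} is a power $h$ of $4$ with $U(h)\ge h^2$. Since $U$ is weakly decreasing, the scales are $1,4,\ldots,H$ for some $H\le\sqrt k$. Every scale satisfies $U(h)\ge H^2$, and $U(4H)<16H^2$. Put
\[
\Lambda=\sum_{h\text{ scale}}h\log\frac{2U(h)}{h^2}.
\]
Then $H\ll\Lambda$ and $\log 2k\le\Lambda$. Grouping the factors of $P$ between consecutive powers of $4$ gives
\begin{equation}\label{LP}
\Lambda\ll\log P\ll\Lambda .
\end{equation}

\section{Class sums and the components of smaller products}\label{classsums}

The results of this section are unaffected by interchanging $\mu$ and $\nu$ or by conjugating either of them. We filter the class sums by the number of points moved, as in \cite{IK}.

A {\em coefficient} of a module is a linear combination of its matrix entries, viewed as functions on the group. We call a function $\varphi$ on $S_j$ {\em $\mu$-admissible} if it is the restriction of a coefficient $f$ of an $S_{2j}$-module such that
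\begin{enumerate}[(a)]
\item every constituent $[\ka]$ of the module has $\ka\subseteq\mu$;
\item $f(\si)=0$ whenever $\si\in S_{2j}$ fixes a point of $\{1,\ldots,j\}$.
\end{enumerate}

\begin{lemma}\label{local}
For each $j\ge1$ let $Z_j$ be a space of class functions on $S_n$, supported on permutations that move exactly $j$ points. Suppose that for each nonzero $z\in Z_j$ there are a $\mu$-admissible $\varphi$ and a $\nu$-admissible $\psi$ with
\[
\sum_{\si\in S_j}z(\si)\varphi(\si)\psi(\si)\ne0 .
\]
Then $c\ge\sum_j\dim Z_j$.
\end{lemma}

\begin{proof}
The centre of $\C S_n$ acts on $S^\mu\otimes S^\nu$ through an algebra of dimension $c$. So it suffices to show that no nonzero $z=\sum z_j$, with $z_j\in Z_j$, acts as zero. Suppose one does, and let $j$ be maximal with $z_j\ne0$. Choose $\varphi,\psi$ for $z_j$; by (a) we have $2j\le n$. The element $\sum_\si z(\si)\,\si\otimes\si$ lies in the annihilator $I$ of $S^\mu\otimes S^\nu$ in $\C S_n\otimes\C S_n$, which is a two-sided ideal.

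For $J\subseteq\{1,\ldots,j\}$ let $\tau_J$ be the product of the transpositions $(i,i+j)$ with $i\in J$, and put
\[
\Delta\si=\sum_J(-1)^{|J|}\tau_J\si\tau_J .
\]
Then $\sum_\si z(\si)\,\Delta\si\otimes\si\in I$. If $\si$ fixes both $i$ and $i+j$ for some $i\leq j$, then $\Delta\si=0$. Otherwise, if $z(\si)\neq0$, then $\si$ moves exactly one point of each of these $j$ pairs and no other point. In that case $\si=\tau_J\si_0\tau_J$ for a unique $J$ and a unique derangement $\si_0\in S_j$, and $\Delta\si=(-1)^{|J|}\Delta\si_0$. Hence
\[
\sum_{\si_0\in S_j}z_j(\si_0)\,\Delta\si_0\otimes\Delta\si_0\in I .
\]
This element lies in $\C S_{2j}\otimes\C S_{2j}$. By the branching rule it annihilates $S^\ka\otimes S^{\tilde\ka}$ for all $\ka\subseteq\mu$ and $\tilde\ka\subseteq\nu$ of size $2j$. It is therefore killed by $f\otimes\tilde f$, where $f,\tilde f$ are the coefficients extending $\varphi,\psi$. For $J\ne\emptyset$, the permutation $\tau_J\si_0\tau_J$ fixes the points of $J$. So (b) gives $f(\Delta\si_0)=\varphi(\si_0)$ and $\tilde f(\Delta\si_0)=\psi(\si_0)$. This contradicts the choice of $\varphi$ and $\psi$.
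\end{proof}

Clearly $\varphi\psi$ may be replaced in the lemma by a linear combination of such products. We need two kinds of admissible functions.

\begin{lemma}\label{coset}
Let $\{1,\ldots,j\}=\bigsqcup_iA_i=\bigsqcup_iB_i$, where $|A_i|=|B_i|=m_i$ and $A_i\cap B_i=\emptyset$. Identify $A_i$ and $B_i$ with $\{1,\ldots,m_i\}$, and let $\varphi_i$ be a coefficient of $S^{\al^i}$, where $\al^i\vdash m_i$. Put $\varphi(\si)=\prod_i\varphi_i(\si|_{A_i})$ if $\si A_i=B_i$ for all $i$, and $\varphi(\si)=0$ otherwise. If every $s_\ka$ occurring in $\prod_is_{\al^i+\al^i}$ has $\ka\subseteq\mu$, then $\varphi$ is $\mu$-admissible.
\end{lemma}

\begin{proof}
Let $V=\bigoplus V_i$ be an orthogonal sum of spaces of large dimension. By Schur--Weyl duality and linearity we may assume that $\varphi_i(\pi)=\langle u_i,\pi v_i\rangle$, where $u_i,v_i\in V_i^{\otimes m_i}$ and $v_i$ is a unit highest weight vector of weight $\al^i$ for $GL(V_i)$. Form $v\in V^{\otimes j}$ by placing each $v_i$ in the positions $A_i$, and $u\in V^{\otimes j}$ by placing each $u_i$ in the positions $B_i$. The function
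\[
f(\si)=\langle u\otimes v,\si(v\otimes v)\rangle
\]
on $S_{2j}$ restricts to $\varphi$. At each of the first $j$ positions, $u$ and $v$ involve different spaces $V_i$, which gives (b). The vector $v\otimes v$ is a highest weight vector of weight $(\al^i+\al^i)_i$ for $\prod GL(V_i)$. Such vectors form an $S_{2j}$-module whose character corresponds to $\prod_is_{\al^i+\al^i}$. This gives (a).
\end{proof}

\begin{lemma}\label{hook}
Suppose that $\nu_1,\nu_1'\ge2j$, and let $x_1,y_1,\ldots,x_q,y_q$ be distinct marked points in $\{1,\ldots,j\}$. There is a $\nu$-admissible function $\psi$ on $S_j$ such that
\begin{enumerate}[(i)]
\item $\psi(\si)=0$ if some cycle of $\si$ contains no marked point;
\item $\psi(\si)=1$ if the marked points in each cycle of $\si$ form exactly one pair $x_i,y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of unmarked points in $\{1,\ldots,j\}$. For $\si\in S_{2j}$ let $Q_\si$ be the permutation matrix, with entries $1$ in the positions $(\si(u),u)$. Let $f(\si)$ be $(-1)^q$ times the minor of $1-Q_\si$ with rows $x_1,\ldots,x_q,Z$ and columns $y_1,\ldots,y_q,Z$. It is a linear combination of minors of $Q_\si$, hence a coefficient of the exterior algebra of $\C^{2j}$. All constituents of this module are hooks, which gives (a). If $\si$ fixes a point of $\{1,\ldots,j\}$, the corresponding row or column vanishes, which gives (b).

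Let $\psi$ be the restriction of $f$. In case (i), the columns belonging to the unmarked cycle sum to zero. In case (ii), the $Z\times Z$ block of $Q_\si$ is nilpotent, so that of $1-Q_\si$ has determinant $1$. Its Schur complement is minus the matrix counting the paths from $y_i$ to $x_{i'}$ along $\si$ through $Z$. This is minus the identity matrix, so $\psi(\si)=1$.
\end{proof}

We call $\al$ {\em $\mu$-small} if $4\al_i\le\mu_{2i}$ for all $i$.

\begin{proposition}\label{transfer}
\begin{enumerate}[(i)]
\item The number $c$ is at least the number of nonempty partitions $\la$, of any size, such that $g(\al,\be,\la)\ne0$ for some $\mu$-small $\al$ and some $\nu$-small $\be$.
\item Let $q\geq1$. The number $c$ is at least the number of partitions $\al$ with $\ell(\al)=q\le\al_q$, with $6\al_i\le\mu_{3i}$ for all $i$, and with $4|\al|+2q\le\min(\nu_1,\nu_1')$.
\item We have $\log2k\ll\log c$.
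\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $j=2m$, and split $\{1,\ldots,j\}$ into two sets $A,B$ of size $m$. A permutation $\si$ interchanging $A$ and $B$ is a pair of bijections $\si_1:A\to B$ and $\si_2:B\to A$. Its cycle lengths are twice those of $\pi=\si_2\si_1$.

To a class function $b$ on $S_m$ associate the class function $z$ on $S_n$ which has the value $b(\rho)$ when the nontrivial cycles have lengths $2\rho_1,2\rho_2,\ldots$, and which is zero elsewhere. Let $Z_j$ be the image of the span of the $[\la]$ with $\la\vdash m$ as in the statement.

Let $z\ne0$, and let $[\la]$ occur in $b$, with $\al,\be$ as in the statement. By (LR2), every $s_\ka$ in $s_{\al+\al}^2$ has $\ka_{2i}\le\ka_{2i-1}\le4\al_i\le\mu_{2i}$. So Lemma~\ref{coset} applies with $A_1=B_2=A$, $A_2=B_1=B$ and $\al^1=\al^2=\al$, and likewise for $\be$ and $\nu$. The character $[\la]$ is a sum of products of coefficients of $S^\al$ and $S^\be$. Hence the span of the products $\varphi\psi$ contains the function which is $[\la](\si_1)[\la](\si_2)$ on the permutations interchanging $A$ and $B$, and zero elsewhere. Finally,
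\[
\sum_{\si_1,\si_2}b(\si_2\si_1)\,[\la](\si_1)[\la](\si_2)=\frac{m!}{[\la](1)}\sum_{\pi\in S_m}b(\pi)[\la](\pi)\ne0 .
\]
Now apply Lemma~\ref{local}.

(ii) For $\al$ as in the statement let $\rho(\al)$ be the partition of its $q$ principal hook lengths; it determines $\al$. By the Murnaghan--Nakayama rule, $[\al]$ is $\pm1$ on the class $\rho(\al)$ and vanishes on all lexicographically larger classes \cite[Section 2.4]{JK}.

Let $j=2m+q$. Let $Z_j$ be spanned by the indicator functions of the classes whose nontrivial cycles have lengths $2\rho_1+1,\ldots,2\rho_q+1$, where $\rho=\rho(\al)$ and $\al\vdash m$ is as in the statement. Let $0\ne z\in Z_j$, and write $b(\rho)$ for its value on the class belonging to $\rho$. Choose $\al$ with $b(\rho(\al))\ne0$ and $\rho(\al)$ lexicographically minimal.

Write $\{1,\ldots,j\}=A\sqcup B\sqcup Y$, where $|A|=|B|=m$ and $Y=\{y_1,\ldots,y_q\}$, and choose $X=\{x_1,\ldots,x_q\}\subseteq A$. Consider the permutations $\si$ with
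\[
(A\setminus X)\cup Y\to B,\qquad B\to A,\qquad x_i\mapsto y_i\quad(1\le i\le q).
\]
Identifying $y_i$ with $x_i$, we obtain bijections $\si_1:A\to B$ and $\si_2:B\to A$. Put $\varphi(\si)=[\al](\si_1)[\al](\si_2)$ for these $\si$, and $\varphi(\si)=0$ otherwise. Every $s_\ka$ in $s_{\al+\al}^2s_{(2)}^q$ has at most $3q$ rows, and by (LR2)
\[
\ka_a\le4\al_{\lceil a/2\rceil}+2q\le6\al_{\lceil a/3\rceil}\le\mu_a\qquad(a\le3q).
\]
So $\varphi$ is $\mu$-admissible by Lemma~\ref{coset}. Take $\psi$ from Lemma~\ref{hook}.

If $z(\si)\varphi(\si)\psi(\si)\ne0$, then $\si$ has $q$ cycles, each containing a pair $x_i,y_i$, and hence exactly one. So $\psi(\si)=1$. Each cycle of $\pi=\si_2\si_1$ then contains exactly one point of $X$, and a cycle of length $l$ of $\pi$ gives one of length $2l+1$ of $\si$. Let $w_\rho>0$ be the number of such $\pi$ of type $\rho$. Then
\[
\sum_\si z(\si)\varphi(\si)\psi(\si)=\frac{m!}{[\al](1)}\sum_{\ell(\rho)=q}w_\rho\,b(\rho)\,[\al](\rho).
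\]
Exactly one term on the right is nonzero, so Lemma~\ref{local} applies.

(iii) Let $\al$ be $\mu$ or $\nu$, conjugated so that $\al_1\ge\al_1'$. Then $\al_2\al_1'\ge k$, so $\al_2\ge\sqrt k$ or $\al_1\ge\al_1'\ge\sqrt k$. Let $j$ be even with $2\le j\le\sqrt k/2$. In the first case, Lemma~\ref{coset} shows that the indicator function of the permutations interchanging $\{1,\ldots,j/2\}$ and $\{j/2+1,\ldots,j\}$ is $\al$-admissible. In the second case, Lemma~\ref{hook} with $q=1$ gives an $\al$-admissible function equal to $1$ on all $j$-cycles. In every case the product of the functions for $\mu$ and $\nu$ has a positive sum over the $j$-cycles. Lemma~\ref{local} gives $c\ge\lfloor\sqrt k/4\rfloor$, and $c\ge2$ by Theorem~\ref{known}(iii).
\end{proof}

\section{Components coming from the overall shapes}\label{shape}

Proposition~\ref{transfer}(i) leaves us free to choose $\al$ and $\be$. We assemble them from blocks by horizontal and vertical sums, a technique used by Luo and Sellke \cite{LS}.

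\begin{lemma}\label{tiling}
Let $\al^*,\be^*$ be partitions whose column lengths are powers of $4$ not exceeding $H$. There is a partition $\la^*$ with at most $H$ rows and the following properties.
\begin{enumerate}[(i)]
\item For each $\la\subseteq\la^*$ there are $\al\subseteq\al^*$ and $\be\subseteq\be^*$ with $g(\al,\be,\la)\ne0$.
\item Let $r_0,s_0\ge1$. Suppose that $\al^*$ has at least $X$ nodes in columns of length at least $r_0$, and $\be^*$ has at least $X$ nodes in columns of length at least $s_0$. Then $\la^*$ has at least $X-(1+\log_4H)H^{3/2}$ nodes in columns of length at least $\min(r_0s_0,H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use up the columns of $\al^*$ and $\be^*$, longest first, until one of the two is exhausted. Let $r$ and $s$ be the largest remaining column lengths, and put
\[
h=\min(rs,H),\qquad a=\sqrt{hr/s},\qquad b=\sqrt{hs/r},\qquad e=\sqrt{rs/h}.
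\]
These are positive integers with $ab=h$, $ea=r$ and $eb=s$. Suppose that $b$ columns of length $r$ remain in $\al^*$ and $a$ columns of length $s$ remain in $\be^*$. Then we use them, and give $\la^*$ a further $e$ columns of length $h$. Such a step involves $\sqrt{rsh}\le H^{3/2}$ nodes of each of the three partitions. Otherwise we discard the remaining columns of a length that is in short supply. This costs fewer than $H^{3/2}$ nodes, and happens at most once for each length on each side. This proves (ii).

For (i), each column of $\la$ lies in a column of $\la^*$, which belongs to a step with parameters $a,b,e$. If the column of $\la$ has length $l\le ab$, choose $\ga\vdash l$ inside $(b^a)$. Then $g(\ga,\ga',(1^l))=1$. Combine the $e$ triples of one step by the second operation in Theorem~\ref{known}(i). The first two partitions obtained lie in $(b^r)$ and $(a^s)$. Now combine the steps by the first operation.
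\end{proof}

\begin{proposition}\label{profile}
We have $\Lambda\ll\log c$.
\end{proposition}

\begin{proof}
Let $h_0$ be a large absolute constant. The scales $h<h_0$ contribute $O(\log2k)$ to $\Lambda$, and this is $O(\log c)$ by Proposition~\ref{transfer}(iii).

Let $h\ge h_0$ be a scale, and write $U=U(h)$. Let $r,s\ge1$ be minimal with $t_\mu(r)<U/2$ and $t_\nu(s)<U/2$. By the definition of $U$ we have $2rs>h$. So one of the following holds.
\begin{enumerate}[(1)]
\item $r,s\ge2$. Then $\tilde r=r-1$ and $\tilde s=s-1$ satisfy $\tilde r\tilde s>h/8$ and $t_\mu(\tilde r),t_\nu(\tilde s)\ge U/2$.
\item $s=1$. Then $t_\mu(h/2)\ge U/2$. Also $\nu_1+\nu_1'>n-k/2$ and $\nu_1,\nu_1'\le n-k$, so $\nu_1,\nu_1'\ge k/2$.
\item $r=1$. This is (2) with $\mu$ and $\nu$ interchanged.
\end{enumerate}
For each lower bound $t_\mu(\cdot)\ge U/2$ above, at least $U/4$ of the nodes counted lie weakly above the diagonal, or at least $U/4$ lie weakly below it. The same holds for $\nu$. This divides the scales $h\geq h_0$ into eight classes. It suffices to bound the contribution of one nonempty class $\cH$. After interchanging or conjugating $\mu$ and $\nu$, we may assume that $\cH$ is of type (1) or (2) and that the nodes lie weakly above the diagonal.

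Put $D=4^7$ and $q=(\max\cH)/D$. For $i\le q$ let $h(i)$ be the least $h\in\cH$ with $h\ge Di$, and put
\[
y_i=\bigl\lfloor2^{-10}\sqrt{U(h(i))}\bigr\rfloor .
\]
These numbers decrease weakly, and $y_i\ge16q$ because $\sqrt{U(h(i))}\ge H\ge Dq$. We call $\al$ a {\em target} if $\ell(\al)=q$ and $q\le\al_i\le y_i$ for all $i\le q$. We have $(y_i-q)/i\ge4\sqrt{U(h(i))}/h(i)$, and each $h\in\cH$ equals $h(i)$ for at least $3h/(4D)$ indices $i$. By Lemma~\ref{count}(i),
\[
\sum_{h\in\cH}h\log\frac{2U(h)}{h^2}\ll\log(\text{number of targets}).
\]
It remains to show that $c$ is at least the number of targets.

\smallskip
{\bf Type (2).} Let $h\in\cH$. The nodes of $\mu$ weakly above the diagonal and below row $h/2$ number at most $\mu_{h/2}^2$. So $\mu_{h/2}\ge\sqrt{U(h)}/2$. As $3i\le h(i)/2$, every target $\al$ has $6\al_i\le\mu_{3i}$. Also
\[
4|\al|+2q\le6qy_1\le k/2\le\min(\nu_1,\nu_1').
\]
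Now Proposition~\ref{transfer}(ii) applies.

\smallskip
{\bf Type (1).} Let $\bar\al$ have the parts $\lfloor\mu_{2i}/4\rfloor$ for $i\le H$. Obtain $\al^*$ from $\bar\al$ by rounding each column length down to a power of $4$. Define $\be^*$ from $\nu$ in the same way. Let $h\in\cH$ and $U=U(h)$. We claim that $\al^*$ has at least $H\sqrt U/512$ nodes in columns of length at least $\min(\tilde r/8,H)$.

Suppose first that at least $U/8$ of the $U/4$ nodes above lie below row $2H$. Then $\mu_{2H}\ge\sqrt{U/8}$, so $\al^*$ has at least $\sqrt U/16$ columns of length $H$. Otherwise $\sum_{\tilde r<i\le2H}\mu_i\ge U/8$. Bounding $\mu_i$ by $\mu_{2\lfloor i/2\rfloor}$ gives
\[
\sum_{\tilde r/2\le i\le H}\bar\al_i\ge U/64-H\ge U/128 .
\]
Rounding loses at most a factor $4$ in each column length, and $U\ge H\sqrt U$. This proves the claim. The same holds for $\be^*$ and $\tilde s$.

Apply Lemma~\ref{tiling}. As $H\ge h_0$ is large and $\sqrt U\ge H$, the partition $\la^*$ has at least $H\sqrt U/1024$ nodes in columns of length at least $h/512$. It has at most $H$ rows, so $\la^*_i\ge\sqrt U/1024$ for $i\le h/512$. Hence $\la^*$ contains every target. All subdiagrams of $\al^*$ are $\mu$-small and all subdiagrams of $\be^*$ are $\nu$-small. So Proposition~\ref{transfer}(i) applies.
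\end{proof}

\section{Key results on partitions close to $\mu$}\label{key}

We return to the normalization $(*)$, so that $\hat\nu\vdash k$. Let $\cB$ be the set of partitions $\la$, of any size, with
\[
|\la\triangle\mu|\le3k\qquad\text{and}\qquad t_\la(h)\le T(h)\ \text{ for all }h\ge2 .
\]
Then $\cA\subseteq\cB$. Since $t_\mu(h)\le T(h)$, the partitions counted by $N_k(\mu)$ also lie in $\cB$. We put
\[
\Theta=\Lambda+\min(\log c,\log N_k(\mu)).
\]
Our aim is to show that $\log|\cB|\ll\Theta$. The constituents we use are those at the maximal distance from $\mu$. By Theorem~\ref{dvir}, $[\la]$ is a constituent of $[\mu]\cdot[\nu]$ whenever $\ga=\la\cap\mu$ has size $n-k$ and there are $\delta,\eps\vdash k$ with
\begin{equation}\label{extreme}
[\delta]\text{ in }[\mu/\ga],\qquad[\eps]\text{ in }[\la/\ga],\qquad g(\delta,\eps,\hat\nu)\ne0 .
\end{equation}

\subsection{The first rows}

\begin{lemma}\label{narrow}
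For $\delta,\be\vdash k$, the product $[\delta]\cdot[\be]$ has a constituent $[\eps]$ with $\eps_1\le\delta_1+2\ell(\delta)$.
\end{lemma}

\begin{proof}
We repeatedly remove strips of equal size from $\delta$ and $\be$, one horizontal and one vertical. As long as $\be_1\ge\ell(\delta)$, remove a vertical strip of size $\ell(\delta)$ from $\delta$ and a horizontal strip from $\be$. Each such step lowers $\delta_1$. Afterwards remove a horizontal strip from $\delta$ and a vertical strip from $\be$, of size $\min(\delta_1,\ell(\be))$. Each such step lowers $\ell(\delta)$ or $\be_1$, and both are by now at most the original $\ell(\delta)$.

So the process ends after $t\le\delta_1+2\ell(\delta)$ steps. By the Pieri rules, the restriction of $[\delta]\cdot[\be]$ to a Young subgroup with $t$ factors contains the sign character. By Frobenius reciprocity, some constituent has at most $t$ columns.
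\end{proof}

\begin{proposition}\label{rows}
Let $1\le p\le8\sqrt k$. As $\la$ runs over $\cB$, the sequence $(\la_1,\ldots,\la_p)$ takes at most $\exp O(\Theta+p\log(2+k/p^2))$ values. The same holds for $(\la_1',\ldots,\la_p')$.
\end{proposition}

\begin{proof}
The second statement follows from the first by conjugating $\mu$. We may assume that $k\ge4096$, as otherwise the number of values is bounded. Let $q\le p$ be maximal with $q\mu_q\ge300k$, and let $q=0$ if there is no such index.

Let $1\le i\le p-q$. At least $i/2$ rows have an index between $q+\lceil i/2\rceil$ and $q+i$. In $\mu$ they have length at most $600k/i$, and in $\la$ they have length at least $\la_{q+i}$. Hence $i\la_{q+i}\le606k$. By Lemma~\ref{count}(ii) there are $\exp O(p\log(2+k/p^2))$ choices for these rows.

Now let $q\ge1$ and $l=\lfloor k/4q\rfloor$. Then $l\ge2$, $k/l\le8q$ and $q\le512l$. Let $a_j$ of the numbers $\mu_1,\ldots,\mu_q$ lie in the window $[jl,(j+1)l)$, so that $a_0=0$, and put
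\[
E=\sum_{a_j>0}a_j\log(2+l/a_j).
\]
By Lemma~\ref{count}(iii) there are $\exp O(E)$ choices for $(\la_1,\ldots,\la_q)$. It remains to prove that $E\ll\Theta$.

Choose the parity of $j$ which contributes at least half of $E$. For each $j$ of this parity, replace the $a_j$ parts in window $j$ by an arbitrary multiset of values in window $j-1$. This gives
\[
F=\prod_j\binom{a_j+l-1}{a_j}
\]
distinct subdiagrams of $\mu$, and $E\ll\log F$ because $l\geq2$ and $a_j\le512l$. Each is obtained by removing $m\le2lq\le k/2$ nodes. Thus $E\ll\log N_k(\mu)$.

To compare $E$ with $\log c$, write $k-m=uq+v$ with $0\le v<q$. Shorten each of the $q$ parts coming from $\mu_1,\ldots,\mu_q$ by a further $u$, and a shortest one among them by $v$ more. After sorting we obtain a partition $\ga\subseteq\mu$ of size $n-k$. The earlier subdiagram can be recovered from $\ga$ and $m$, so at least $F/(k+1)$ partitions $\ga$ arise.

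Each part has been shortened by at most $k/2q+k/q+q\le66k/q$ in total. By (LR3), $[\mu/\ga]$ has a constituent $[\delta]$, where $\delta$ lists these amounts. So $\ell(\delta)\le q\leq 64k/q$ and $\delta_1\le66k/q$. The first $\mu_q-\delta_1$ columns of $\ga$ and $\mu$ agree. By Lemma~\ref{narrow}, $[\delta]\cdot[\hat\nu]$ has a constituent $[\eps]$ with
\[
\eps_1\le194k/q\le\mu_q-\delta_1 .
\]
Hence $\la=\ga\cup\eps$ satisfies $\la\cap\mu=\ga$. By (LR1) and \eqref{extreme}, $[\la]$ is a constituent of $[\mu]\cdot[\nu]$. Thus $c\ge F/(k+1)$, and $E\ll\log c+\Lambda$.
\end{proof}

\subsection{The inner part}

The next lemma says that adding nodes gives essentially no more freedom than removing them.

\begin{lemma}\label{ball}
For any partition $\ka$, the number of partitions $\eta$ with $|\eta\triangle\ka|\le3k$ is at most $\exp O(\log N_k(\ka)+\sqrt k)$.
\end{lemma}

\begin{proof}
Call the integers $\ka_i-i$, $i\geq1$, the {\em beads} of $\ka$, and the other integers its {\em gaps}. Moving a bead $t$ places down into a gap removes $t$ nodes. Matching the beads of $\ka$ and $\eta$ in order gives total displacement $|\eta\triangle\ka|$, and so does matching the gaps.

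Let $l\geq1$ and $I_j=[jl,(j+1)l)$. Let $x_j$ be the number of gaps of $\ka$ in $I_j$ and $y_j$ the number of its beads in $I_{j+1}$. Put
\[
E_l=l+\sum_j\log\binom{x_j+y_j}{x_j}.
\]
Write $W$ for the logarithm of the number of partitions $\eta$. We first show that
\begin{equation}\label{W}
W\ll E_l+k/l .
\end{equation}
Call $I_j$ {\em sparse} if it holds at most $l/2$ beads of $\ka$, and {\em dense} otherwise. The {\em defects} of a partition are its beads in sparse intervals and its gaps in dense intervals; they determine the partition. Let $m_j$ be the number of defects of $\ka$ in $I_j$, and let $b$ be the number of changes of type between consecutive intervals. Then
\begin{equation}\label{defects}
bl+\sum_{m_j>0}m_j\log(2+l/m_j)\ll E_l .
\end{equation}
Indeed, two consecutive sparse intervals $I_j,I_{j+1}$ have $x_j\ge l/2$ and $y_j=m_{j+1}$. Two consecutive dense ones have $x_j=m_j$ and $y_j\ge l/2$. A sparse interval followed by a dense one has $x_j,y_j\ge l/2$, and this happens $(b-1)/2$ times. The intervals next to a change contribute $O(bl)$ to the left side of \eqref{defects}.

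Consider the defects of $\eta$ that are matched with defects of $\ka$. By Lemma~\ref{count}(iii) and \eqref{defects}, there are $\exp O(E_l+k/l)$ choices for them. Every other defect of $\eta$ is matched with a position in an interval of the opposite type. So the distances of these defects from the nearest interval of the opposite type sum to at most $6k$. At most $2b$ positions have a given distance. Hence, for $0<t<1$, the number of choices for these defects is at most
\begin{equation}\label{gf}
t^{-6k}\prod_{d\ge1}(1+t^d)^{2b}\le t^{-6k}\exp\frac{2bt}{1-t}.
\end{equation}
Taking $t=e^{-1/l}$ proves \eqref{W}.

Now let $l$ be the least power of $2$ with $E_l\ge k/l$. Then $l\le2\sqrt k$.

Suppose that $l\ge2$. Applying \eqref{W} to $l/2$ gives $W\ll k/l$. For each $j$ we may redistribute the $y_j$ beads over their own positions and the $x_j$ gaps. This can be done in $\binom{x_j+y_j}{x_j}\ge2^{\min(x_j,y_j)}$ ways, and removes at most $2l\min(x_j,y_j)$ nodes. The choices for indices $j$ of one parity are independent. Take the parity contributing at least half of $E_l-l$. If $\sum\min(x_j,y_j)\le k/2l$ over these $j$, we use all of them. Otherwise we use a subset for which this sum lies between $k/2l-l$ and $k/2l$. In both cases $k/l\ll\log N_k(\ka)+\sqrt k$, as required.

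Suppose that $l=1$. Let $\rho$ be the number of removable nodes of $\ka$. Then $b=2\rho+1$, and $E_1=1+\rho\log2\ge k$ gives $\rho\ge k-1$. The partition $\ka$ has no defects, so \eqref{gf} with $t=k/(2k+b)$ gives $W\ll k\log(2+b/k)$. This is $O(1+\log N_k(\ka))$, because $N_k(\ka)\ge\sum_{i\le k}\binom\rho i$.
\end{proof}

\begin{proposition}\label{inner}
Let $p\ge\sqrt k$. As $\la$ runs over $\cB$, the partition $\la^{(p)}$ takes at most $\exp O(\Theta+\sqrt k)$ values.
\end{proposition}

\begin{proof}
Put $\ka=\mu^{(p)}$. By Lemma~\ref{ball} it suffices to show that $\log N_k(\ka)\ll\Theta+\sqrt k$. Clearly $N_k(\ka)\le N_k(\mu)$, so it remains to show that
\[
N_k(\ka)\le c\,e^{O(\sqrt k)}.
\]
There are $e^{O(\sqrt k)}$ partitions of size at most $k$, so we may assume that $|\ka|\ge k$.

Let $N$ be the number of subdiagrams of $\ka$ of size $|\ka|-k$. A larger subdiagram can be cut down to this size by repeatedly deleting the last node of its last row. It is recovered from the result, the partition formed by the rows deleted completely, and the number of further nodes deleted. So $N_k(\ka)\le Ne^{O(\sqrt k)}$.

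Each of the $N$ subdiagrams gives a partition $\ga\subseteq\mu$ of size $n-k$, with the same first $p$ rows and columns as $\mu$. Choose $[\delta]$ in $[\mu/\ga]$ and $[\eps]$ in $[\delta]\cdot[\hat\nu]$. Since $|\eps|=k\le p^2$, we can write $\eps=\eps^1\cup\eps^2$, where $\eps^1$ has at most $p$ rows and $\eps^2$ has at most $p$ columns. Form $\la$ by adding the rows of $\eps^1$ to the first rows of $\ga$ and the columns of $\eps^2$ to its first columns. Then $\la\cap\mu=\ga$.

As $(p+1,p+1)\in\mu$, the two added pieces share no row or column. So $[\la/\ga]$ is the outer product of their skew characters. By (LR1) these contain $[\eps^1]$ and $[\eps^2]$, and hence $[\la/\ga]$ contains $[\eps]$. By \eqref{extreme}, $[\la]$ is a constituent of $[\mu]\cdot[\nu]$. Thus $c\ge N$.
\end{proof}

\subsection{The total count}

\begin{proposition}\label{total}
We have $\log|\cB|\ll\Theta$. Moreover, $\hat\nu$ has at most $\exp O(\Lambda)$ subdiagrams.
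\end{proposition}

\begin{proof}
Let $h$ be a scale and $\la$ a partition with $t_\la(h)\le U(h)$. If $i>2h$ and $\la_i\ge i$, then $(i-h)(\la_i-h)\le U(h)$, so $0\le\la_i-i\le U(h)/h$. The numbers $\la_i-i$ are distinct, and the same argument applies to $\la'$. So the number of choices for the Frobenius coordinates of $\la$ with index in $(2h,8h]$ is at most
\begin{equation}\label{frob}
\exp O\bigl(h\log(2U(h)/h^2)\bigr).
\end{equation}

Let $R$ be the largest scale with $U(R)=k$. A partition $\la\in\cB$ is determined by three pieces of data.

The first consists of its first $8R$ rows and columns. Since $R\le\sqrt k$ and $R\log(2k/R^2)\le\Lambda$, Proposition~\ref{rows} leaves $\exp O(\Theta)$ choices.

The second consists of its Frobenius coordinates with index in $(8R,8H]$. For scales $h>R$ we have $U(h)=T(h)$, so \eqref{frob} leaves $\exp O(\Lambda)$ choices.

The third is $\la^{(8H)}$. Recall that $U(4H)<16H^2$. If $T(4H)<16H^2$, then $\la$ has Durfee size less than $8H$, and $\la^{(8H)}$ is empty. Otherwise $\sqrt k<4H\ll\Lambda$, and Proposition~\ref{inner} leaves $\exp O(\Theta)$ choices.

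Finally, a subdiagram $\be\subseteq\hat\nu$ satisfies $t_\be(h)\le U(h)$ for all $h\ge1$. So its Durfee size is less than $8H$. There are at most $(k+1)^4$ choices for its first two rows and columns, and \eqref{frob} accounts for its other Frobenius coordinates.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{necessary}, $c\le|\cA|\le|\cB|$. Propositions~\ref{total} and~\ref{profile} give
\begin{equation}\label{final}
\log|\cB|\ll\Lambda+\log c\ll\log c ,
\end{equation}
which proves (ii). Since $N_k(\mu)\le|\cB|$, they also give
\[
\log c\le\log|\cB|\ll\Lambda+\log N_k(\mu)\ll\log c .
\]
Together with \eqref{LP}, this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) We have $P>k$, and $N_k(\mu)$ exceeds the number of distinct parts of $\mu$. Conversely, $P$ and $N_k(\mu)$ are bounded in terms of these two numbers.

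(ii) Here $k\ge n/2$. Also $t_\mu(r)\ge n/4$ for $r\le a/2$ and $t_\mu(a)=0$, and similarly for $\nu$. So $n/4\le U(h)\le n$ for $h<ab/2$, and $U(h)=0$ for $h\ge2ab$. Hence $\log P$ has the stated order. Moreover,
\[
\log N_k(\mu)\le\log\binom{a+n/a}{a}\ll m\log(2n/m^2).
\]

(iii) Here $k\ge n/2$, $t_\mu(r)\ge n-2rw$ and $t_\nu(s)\ge n-2s\tilde w$. If $2rs\le\sqrt n/8$, then $r\le n/4w$ or $s\le n/4\tilde w$. So $U(h)\ge n/2$ for $h\le\sqrt n/8$, and $\sqrt n\ll\log P$. There are $e^{O(\sqrt n)}$ partitions of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algo}]
We may assume $(*)$. The recursion below is a standard consequence of the Murnaghan--Nakayama rule; the point is the bound on the number of its states.

Let $*$ denote the Kronecker product of symmetric functions. For $\al,\ga\vdash m$ and $|\be|\le m$ put
\[
G(\al,\ga,\be)=\langle s_\al*s_\ga,\;s_\be\,s_{(m-|\be|)}\rangle .
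\]
Then $G(\al,\ga,\emptyset)$ is $1$ if $\al=\ga$, and $0$ otherwise. Let $p_j^\perp$ be adjoint to multiplication by the power sum $p_j$. We have $|\be|s_\be=\sum_jp_j\,p_j^\perp s_\be$ and $p_j^\perp(f*f')=p_j^\perp f*p_j^\perp f'$. Hence
\[
|\be|\,G(\al,\ga,\be)=\sum\pm\,G(\al^-,\ga^-,\be^-).
\]
The sum runs over all ways of removing rim hooks of one common length from $\al$, $\ga$ and $\be$, and the sign is the product of their three signs. Expanding the Jacobi--Trudi determinant of $s_\nu$ along its first row gives
\[
g(\la,\mu,\nu)=\sum_{\hat\nu/\be\text{ a vertical strip}}(-1)^{|\hat\nu/\be|}\,G(\la,\mu,\be).
\]

For $\la\in\cA$, the recursion removes at most $k$ nodes from $\la$ and from $\mu$. So it involves only triples with $\al,\ga\in\cB$ and $\be\subseteq\hat\nu$. By \eqref{final} and Propositions~\ref{total} and~\ref{profile}, there are $c^{O(1)}$ such triples. All values are integers with a number of digits polynomial in $n$.

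Finally, each $\la\in\cB$ can be reached from $\mu$ inside $\cB$ by removing single nodes down to $\la\cap\mu$ and then adding single nodes. So a search starting at $\mu$ lists $\cB$, and hence $\cA$, in time polynomial in $n$ and $|\cB|$. By Lemma~\ref{necessary}, computing $g(\la,\mu,\nu)$ for all $\la\in\cA$ gives the decomposition.
\end{proof}

\end{document}
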